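\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent Proof: }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\title{On finding the shape of a buried obstacle in a layered medium from a single echo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An inverse problem for the wave equation in a three-layered medium in $\R^3$ is studied. One wave is generated by a radially symmetric initial velocity on a ball, and only one weighted average of it over that ball is recorded. It is shown that this scalar function of time determines the outer shape of the solid swept out by a buried penetrable obstacle when it is rotated about the vertical axis through the ball. Up to cavities, no better enclosure is possible. For an unknown bounded measurable wave speed, the echo determines the mean of the coefficient over every horizontal circle about the axis. Rotationally symmetric targets are identified among all targets. No smallness of the contrast and no genericity is assumed, but a target below the middle layer must have height less than two thirds of the thickness of that layer.
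\end{abstract}

\section{Introduction}

In ground penetrating radar and through-wall imaging one antenna often serves as both transmitter and receiver. Its record is a single function of time. The first arrival gives the distance to a hidden object. The later part consists of waves that have bounced many times in the layers, and it is usually treated as clutter. In this paper we show that this later part carries information about the shape of the object.

Let $d>0$ and write $x=(x',x_3)$. The background medium is
$$
(\alpha_0(x),\gamma_0(x))=
\begin{cases}
(\alpha_+,\gamma_+),& x_3>d,\\
(\alpha_*,\gamma_*),& 0<x_3<d,\\
(\alpha_-,\gamma_-),& x_3<0,
\end{cases}
$$
with positive constants. Denote by $c_+,c_*,c_-$ the three speeds $\sqrt{\gamma_0/\alpha_0}$. We always assume that the speed and the impedance jump at both interfaces:
\begin{equation}\label{jump}
c_*\ne c_\pm,\qquad \alpha_*\gamma_*\ne\alpha_\pm\gamma_\pm .
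\end{equation}
For $\alpha_0\equiv1$, as in \cite{IK}, this means $\gamma_*\neq\gamma_\pm$. For $\gamma_0\equiv1$, as in \cite{IWALL}, it means $\alpha_*\ne\alpha_\pm$. The jumps may be arbitrarily small.

The actual medium is $\alpha=\alpha_0+a$, $\gamma=\gamma_0I_3+h$. Here $a$ is a real function and $h$ is a real symmetric matrix function. Both are essentially bounded and vanish outside a compact set $K$, and $\alpha,\gamma$ are uniformly positive. We consider two positions of $K$:

\medskip
\noindent(I) $K\subset\{x_3<0\}$ and its height $H=\max_Kx_3-\min_Kx_3$ satisfies $H<2d/3$;

\noindent(II) $K\subset\{0<x_3<d\}$ and $\gamma_*\ne\gamma_\pm$.
\medskip

Let $B$ be a ball with center $p=(p',p_3)$ and $\overline B\subset\{x_3>d\}$. Let $f\in L^2(\R^3)$ be nonnegative, nonzero, supported in $\overline B$ and radial about $p$, for example $f=\chi_B$. Let $u$ be the weak solution of
$$
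(\alpha\partial_t^2-\nabla\cdot\gamma\nabla)u=0\ \text{ in }\R^3\times\,]0,\infty[,\qquad u(\cdot,0)=0,\quad \partial_tu(\cdot,0)=f .
$$
We call $E(t)=\int_Bf(x)u(x,t)\,dx$ the \emph{echo}.

\medskip
\noindent{\bf Problem.} Suppose that $\alpha_0,\gamma_0$ are known and $T_0\ge0$ is given. What can be found about $a$ and $h$ from the echo on $]T_0,\infty[$?
\medskip

The time domain enclosure method extracts a distance from the first arrival. In a two-layered medium, Ikehata and Kawashita \cite{IK} obtained the optical distance from $B$ to a penetrable obstacle, and hence an unbounded region enclosing it, together with the sign of the contrast. The case with total reflection is treated in \cite{IKK}, and bounds in a rough background are given in \cite{IWALL}.

For one coincident source-receiver pair in a homogeneous background, Rakesh \cite{R} proved uniqueness for potentials that are radial about a point or are comparable; see also \cite{V}. Even when the pair moves over a whole sphere, the uniqueness and stability theorems of \cite{RU,Bl} require angularly controlled potentials. See \cite{GL,LL} for recent work on back-scattering data. The single measurement theorems of \cite{HLO,FK} use specially designed sources and record the wave on a set of points. We know of no earlier result in which one time trace of a radial source determines an arbitrary function of two variables.

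There is an obvious limit to what can be found. Call the vertical line through $p$ the \emph{axis}. Rotating the medium about the axis does not change the echo. For a bounded set $D$, let $S(D)$ be the union of all rotations of $\overline D$ about the axis, and let $\Ext D$ be the unbounded component of $\R^3\setminus\overline D$. Any closed set that is computed from the echo and is guaranteed to contain the target $D$ must contain $S(D)$.

We say that the medium contains an \emph{obstacle} $D$ if $a=0$, $D\subset K$ is a nonempty open set, $h=0$ outside $D$, and one of the conditions of \cite{IK} holds for some $C'>0$:
$$
\text{(A1)}\ \ h\le-C'I_3\ \text{ a.e. in }D;\qquad\text{(A2)}\ \ h\ge C'I_3\ \text{ a.e. in }D .
$$
Below, two media with the same background and the same $K$ are distinguished by the subscript $k=1,2$. A medium is \emph{rotationally symmetric} if it is invariant under all rotations about the axis. We write $a^\circ$ for the mean of $a$ over these rotations.

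\begin{Thm}\label{T1}
Assume {\rm(I)}. Let the two media contain obstacles $D_1,D_2$, and let $E_1=E_2$ on $]T_0,\infty[$.

\noindent{\rm(1)} $\Ext S(D_1)=\Ext S(D_2)$. Both obstacles satisfy {\rm(A1)}, or both satisfy {\rm(A2)}.

\noindent{\rm(2)} If the first medium is rotationally symmetric, then $\Ext D_1=\Ext D_2$.
\end{Thm}

Thus the echo gives the best possible enclosure, apart from cavities. No regularity of $\partial D_k$ or $h_k$ is needed. For an unknown wave speed no sign condition is needed either.

\begin{Thm}\label{T2}
Let $h_1=h_2=0$ and $E_1=E_2$ on $]T_0,\infty[$.

\noindent{\rm(1)} Under {\rm(I)} or {\rm(II)} we have $a_1^\circ=a_2^\circ$.

\noindent{\rm(2)} Under {\rm(I)}, if the first medium is rotationally symmetric, then $a_1=a_2$.
\end{Thm}

In part (2) of both theorems the second medium is not assumed to be symmetric. Theorem \ref{T2}(2) is a nonlinear effect, since the echo linearized at the background sees only $a^\circ$. Moving the ball removes the remaining ambiguity.

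\begin{Cor}\label{C1}
Let $P\subset\R^2$. Suppose that for each $p'\in P$ the two echoes agree for large $t$, for some $B$ and $f$ as above.

\noindent{\rm(1)} Let $h_1=h_2=0$ and assume {\rm(I)} or {\rm(II)}. If no nonzero harmonic polynomial vanishes on $P$, then $a_1=a_2$. If $P$ is an infinite subset of a line, then $a_1-a_2$ is odd about the vertical plane through that line. In particular $a_1=a_2$ if $K$ lies on one side of this plane.

\noindent{\rm(2)} Assume {\rm(I)} and let the media contain obstacles with Lipschitz boundaries. If $P$ has an interior point, then $\Ext D_1=\Ext D_2$.
\end{Cor}

\begin{Remark}
{\rm The theorems are false in a homogeneous background, where every rotation about $p$ preserves the echo. Unlike \cite{IK}, we use an unbounded time interval and a second interface, and we give no stability estimate. We do not know whether the theorems hold with only one interface, or whether the echo determines every $a$ up to rotations and reflections fixing the axis.}
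\end{Remark}

We now describe the two facts on which the proofs rest. For $\re\tau>0$ let $G(x,y)$ be the fundamental solution of $\tau^2\alpha_0-\nabla\cdot\gamma_0\nabla$. Put $w=\int_0^\infty e^{-\tau t}u\,dt$ and $v=G(\alpha_+f)$. The indicator function of the enclosure method, with infinite observation time, is
$$I(\tau)=\int_B f(w-v)\,dx .$$
If $E_1=E_2$ on $]T_0,\infty[$, then $I_1-I_2$ extends to an entire function.

Let $\mathcal H=L^2(K;\C^4)$, with the \emph{bilinear} pairing $\langle\cdot,\cdot\rangle$, and let $\mathcal D\varphi=(\nabla\varphi,\varphi)|_K$. We identify a function $\varphi$ with $\mathcal D\varphi\in\mathcal H$, and an integral kernel $\Lambda(x,y)$ with the operator $\mathcal D\Lambda\mathcal D^t$ on $\mathcal H$. Put
$$
V=\operatorname{diag}(h,\tau^2a),\qquad T=V(1+GV)^{-1},\qquad e=G(\cdot,p).
$$

\begin{Lemma}\label{L1}
{\rm(1)} For $\re\tau>0$ the operator $T$ is well defined, bounded and symmetric, and
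\begin{equation}\label{ind}
I(\tau)=-\alpha_+M(\tau)^2\langle e,Te\rangle ,
\end{equation}
where $M$ is entire and positive on the real axis.

\noindent{\rm(2)} Assume {\rm(I)}, let the medium contain an obstacle $D$, and fix $\tau>0$. There is $C>0$ such that for real $\varphi,\tilde\varphi$
$$
|\langle T\varphi,\tilde\varphi\rangle|\le C\|\nabla\varphi\|_{L^2(D)}\|\nabla\tilde\varphi\|_{L^2(D)},\qquad
\pm\langle T\varphi,\varphi\rangle\ge C^{-1}\|\nabla\varphi\|^2_{L^2(D)},
$$
with the sign $-$ under {\rm(A1)} and $+$ under {\rm(A2)}.
\end{Lemma}

Part (2) is a form of the inequalities in Lemma 1.3 of \cite{IK}. A proof is given in the Appendix. The second fact is the main contribution of this paper. For $\beta\in\C$ put $\rho^2=\beta^2-\tau^2/c_-^2$ and
$$
U_\beta(y)=e^{\beta y_3}J_0(\rho|y'-p'|),\qquad
\Lambda_\beta(x,y)=e^{\beta(x_3+y_3)}J_0(\rho|x'-y'|),
$$
where $J_m$ denotes the Bessel function. Both are entire in $\beta$.

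\begin{Thm}\label{T3}
Assume {\rm(I)} and $E_1=E_2$ on $]T_0,\infty[$. Then for every $\tau>0$ and all $\beta,\beta',\beta''\in\C$
\begin{align}
\langle U_\beta,T_1U_{\beta'}\rangle&=\langle U_\beta,T_2U_{\beta'}\rangle,\label{key1}\\
\langle U_\beta,T_1\Lambda_{\beta'}T_1U_{\beta''}\rangle&=\langle U_\beta,T_2\Lambda_{\beta'}T_2U_{\beta''}\rangle.\label{key2}
\end{align}
\end{Thm}

So one echo determines the outcome of all experiments in which source and receiver are rotationally symmetric. The reason is that $G$ has a logarithmic branch point in $\tau$ at each resonance of the middle layer at normal incidence. Going around it adds to $G$ a multiple of a leaky mode of the layer. The branching itself is a familiar feature of layered media. What we use is that these multiples can be varied independently.

Section 2 computes the branching. Section 3 proves Theorem \ref{T3} by interpolating between the leaky modes. Section 4 proves Theorem \ref{T1} with singular solutions, following the ideas of Isakov \cite{Is} and of the probe method \cite{IP}. Section 5 proves Theorem \ref{T2} and Corollary \ref{C1}. It uses the low frequency linearization that goes back to Lavrent'ev \cite{La}, and an argument on circular means from \cite{LP,AQ}.

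\section{The branch points of the fundamental solution}

For $\lambda\ge0$ and $\re\tau>0$ put, with roots of positive real part,
$$
b=\sqrt{\lambda+\tau^2/c_*^2},\qquad \beta_\pm=\sqrt{\lambda+\tau^2/c_\pm^2},\qquad
r_\pm=\frac{\gamma_*b-\gamma_\pm\beta_\pm}{\gamma_*b+\gamma_\pm\beta_\pm}.
$$
With $\ell=p_3-d$ define
$$
W=1-r_+r_-e^{-2db},\qquad
N=\frac{(1+r_-)^2r_+e^{-2db}}{2\gamma_*b},\qquad
\kappa=\frac{(1+r_+)e^{db-\ell\beta_+}}{(1+r_-)r_+}.
$$
In the product $\kappa N$ the factor $r_+$ is understood to be cancelled. Further put
\begin{align*}
\psi(s)&=e^{\beta_-s},& g(s)&=-\frac{r_-e^{\beta_-s}}{2\gamma_-\beta_-}&&\text{in case (I)},\\
\psi(s)&=\frac{e^{bs}+r_-e^{-bs}}{1+r_-},& g(s)&=\frac{r_-e^{-bs}}{2\gamma_*b}&&\text{in case (II)},
\end{align*}
and
$$
U(y)=\psi(y_3)J_0(\sqrt\lambda\,|y'-p'|),\qquad
\Lambda(x,y)=\psi(x_3)\psi(y_3)J_0(\sqrt\lambda\,|x'-y'|).
$$
In case (I) these are $U_{\beta_-}$ and $\Lambda_{\beta_-}$.

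Let $\Phi$ be the fundamental solution of the homogeneous medium that surrounds $K$, and write $G(x,y)=\Phi(x-y)+R(x,y)$ on $K\times K$. Take the Fourier transform in $x'$, put $\lambda=|\xi'|^2$ and solve the transmission problem in $x_3$. This gives
\begin{equation}\label{rep}
\begin{aligned}
e(y)&=\frac1{4\pi}\int_0^\infty\frac{\kappa N}{W}\,U(y)\,d\lambda,\\
R(x,y)&=\frac1{4\pi}\int_0^\infty\Big(\frac NW\Lambda(x,y)+g(x_3+y_3)J_0(\sqrt\lambda\,|x'-y'|)\Big)d\lambda .
\end{aligned}
\end{equation}
The term with $g$ is the single reflection at $x_3=0$, and $1/W$ sums the multiple reflections in the layer. Since $K$ does not meet the interfaces, the integrands and their derivatives in $x,y$ decay exponentially in $\sqrt\lambda$.

We first locate the zeros of $W$. Put $\zeta=\tau/b$ and $\delta_\pm=c_\pm^{-2}-c_*^{-2}\ne0$. Then
\begin{equation}\label{spm}
\beta_\pm=b\,s_\pm(\zeta),\qquad s_\pm(\zeta)=\sqrt{1+\delta_\pm\zeta^2},\qquad
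r_\pm=\frac{\gamma_*-\gamma_\pm s_\pm(\zeta)}{\gamma_*+\gamma_\pm s_\pm(\zeta)} .
\end{equation}
For small $\varepsilon>0$ let $Z$ be the simply connected union of the three sets
$$
\{\re\zeta>0,\ \im\zeta<0\},\quad\{|\zeta-c_*|<2\varepsilon\},\quad\{0<|\zeta|<2\varepsilon,\ -\pi<\arg\zeta<\pi/2\}.
$$
On $Z$ the principal roots $s_\pm$ are holomorphic with positive real part, so $|r_\pm|<1$. Also $r_\pm\neq0$ on $Z$. In the quadrant this holds because $s_\pm$ is not real, near $c_*$ by the impedance condition in (\ref{jump}), and near $0$ because $r_\pm$ is holomorphic and not constant. Fix a branch $L(\zeta)=\log(r_+r_-)$ on $Z$. Then $\re L<0$ and
$$W=1-\exp\big(L(\tau/b)-2db\big).$$
Put $\omega_j=\pi j/d$ and
$$\tau_j=c_*\Big(i\omega_j+\frac{L(c_*)}{2d}\Big).$$
The real part of $\tau_j$ is negative and independent of $j$. Let $\Sigma_j$ be the horizontal segment from $\tau_j$ to the line $\re\tau=1$.

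\begin{Lemma}\label{L2}
Fix $\tau_0>0$. There are $j_0$ and $C_0>1$, and for $j\ge j_0$ open sets $\Omega_j$ and holomorphic functions $b_j$ on $\Omega_j$, with the following properties.

\noindent{\rm(1)} $2db_j=2\pi ij+L(\tau/b_j)$ and $b_j=i\omega_j+O(\log j)$.

\noindent{\rm(2)} $\Omega_j$ contains $\Sigma_j$ and a path in $\re\tau>0$ from $\tau_0$ to the right end of $\Sigma_j$. If $j'\ge C_0j$, then $\Omega_j\subset\Omega_{j'}$.

\noindent{\rm(3)} At $\lambda=\lambda_j(\tau):=b_j^2-\tau^2/c_*^2$ we have $W=0$ and $\partial_\lambda W\ne0$. The function $\lambda_j$ has a simple zero at $\tau_j$.

\noindent In case {\rm(II)}, $j_0$ and $C_0$ can be taken independent of $\tau_0\in\,]0,1]$.
\end{Lemma}

\Proof Let $Z_1$ be the union of the disc $\{|\zeta-c_*|<\varepsilon\}$, the sector $\{0<|\zeta|<\varepsilon,\ -3\pi/4<\arg\zeta<\pi/4\}$, and a connected open set that meets both and has compact closure in the open quadrant. There is $\eta>0$ such that all points $\zeta=\zeta_1/(1+z)$ with $\zeta_1\in Z_1$, $|z|\le\eta$ lie in $Z$ and satisfy
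$$|L(\zeta)|\le C(1+|\log|\zeta||),\qquad|\zeta L'(\zeta)|\le C .$$
Put $\Omega_j=\{\tau\in i\omega_jZ_1: |\tau|>\tau_0/2\}$. For $\tau\in\Omega_j$ consider the map $b\mapsto i\omega_j+L(\tau/b)/2d$ on the disc $|b-i\omega_j|\le\eta\omega_j$. Its values are $i\omega_j+O(\log j)$ and its derivative is $O(1/j)$. For large $j$ it is therefore a contraction of the disc into itself, and its fixed point $b_j(\tau)$ satisfies (1).

The half-plane $\re\tau>0$ corresponds to $\im(\tau/i\omega_j)<0$, so the first part of (2) follows from the shape of $Z_1$. The second part holds because $Z_1$ is bounded, lies in $-3\pi/4<\arg\zeta<\pi/4$, and contains all of that sector near $0$.

At $\lambda_j$ we have $\partial_\lambda W=(2d+\zeta L'(\zeta)/b)/2b\neq0$. Uniqueness of the fixed point gives $b_j(\tau_j)=\tau_j/c_*$, so $\lambda_j(\tau_j)=0$. Differentiating (1) gives $b_j'(\tau_j)=O(1/j)$, so $\lambda_j'(\tau_j)=-2\tau_j/c_*^2+O(1)\ne0$.

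In case (II) we have $r_\pm(0)\ne0$. Hence $L$ is holomorphic at $0$, and the condition $|\tau|>\tau_0/2$ can be dropped. \QED

Let $U^{(j)},\Lambda^{(j)},\kappa_j$ be the values of $U,\Lambda,\kappa$ at $b=b_j(\tau)$, with $\beta_\pm$ given by (\ref{spm}). Put
$$X_j=(\kappa_jU^{(j)},\Lambda^{(j)}).$$
This is a single-valued holomorphic function on $\Omega_j$. The kernel $\Lambda^{(j)}$ is symmetric and smooth on $\R^3\times\R^3$, so it defines a trace class operator on $\mathcal H$.

Let $\mathcal C_j\subset\Omega_j$ be the following loop. It starts at $\tau_0$, follows the path in (2) and then $\Sigma_j$ almost up to $\tau_j$, goes once around $\tau_j$ on a small circle, and returns the same way.

\begin{Prop}\label{P1}
For large $j$ the pair $(e,R)$ can be continued analytically along $\mathcal C_j$, in either direction. The result is $(e,R)\pm\varpi_jX_j$, where $\varpi_j$ is holomorphic and nowhere zero on $\Omega_j$.
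\end{Prop}

\Proof The pair is holomorphic in $\re\tau>0$, so we only have to consider $\Sigma_j$. Put $\omega=\im\tau_j$. Let $\Gamma$ be the contour that runs from $0$ to $i\omega^{3/2}$ and then horizontally to $i\omega^{3/2}+\infty$. We use the following observation.

\smallskip
$(*)$ If the three numbers $\lambda+\tau^2/c^2$, $c=c_+,c_*,c_-$, have positive imaginary part, then $b,\beta_\pm$ lie in the open first quadrant. Hence $|r_\pm|<1$, $|e^{-2db}|<1$ and $W\ne0$.
\smallskip

For $\tau$ near the right end of $\Sigma_j$, $(*)$ applies to all $\lambda$ in the closed first quadrant. Also $\im\sqrt\lambda$ is bounded between $\Gamma$ and the positive axis. So the contour in (\ref{rep}) can be replaced by $\Gamma$.

Now let $\tau$ move along $\Sigma_j$, and continue the roots with $0<\arg(\lambda+\tau^2/c^2)<3\pi/2$. On the horizontal part of $\Gamma$, $(*)$ still applies because $\im\tau^2=O(\omega)$, and the exponential decay is preserved. On the vertical part write $\lambda=it$, $0\le t\le\omega^{3/2}$. There $b=i\omega c_*^{-1}(1+o(1))$ and $\zeta=c_*+o(1)$ as $j\to\infty$, and
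$$
\partial_t\re b=\re\frac{i}{2b}=\frac{c_*}{2\omega}(1+o(1)),\qquad\partial_t\zeta=O(\omega^{-2}).
$$
Hence $\re(2db-L(\zeta))$ is strictly increasing in $t$. At $t=0$ it equals $2d\re(\tau-\tau_j)/c_*\ge0$. So $W$ vanishes on $\Gamma\times\Sigma_j$ only at $(\lambda,\tau)=(0,\tau_j)$, and the integrals over $\Gamma$ continue $(e,R)$ along $\Sigma_j\setminus\{\tau_j\}$.

By Lemma \ref{L2}(3), near $(0,\tau_j)$ the pair of integrands equals
$$
\frac{n_j(\tau)X_j(\tau)}{\lambda-\lambda_j(\tau)}+\text{holomorphic},\qquad n_j=\frac{N}{4\pi\,\partial_\lambda W}\Big|_{\lambda=\lambda_j}.
$$
The function $n_j$ is holomorphic and nowhere zero on $\Omega_j$. Integrate from the endpoint $\lambda=0$ and use that $\lambda_j$ has a simple zero at $\tau_j$. We obtain
$$(e,R)=-n_jX_j\log(\tau-\tau_j)+\text{a function holomorphic at }\tau_j .$$
The assertion follows with $\varpi_j=-2\pi i\,n_j$. \QED

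\section{Proof of Theorem \ref{T3}}

Fix $\tau_0>0$. All quantities are evaluated at $\tau_0$ unless $\tau$ is said to vary. For $X=(\varphi,\Lambda)$ in $\mathcal X=\mathcal H\times\mathcal L(\mathcal H)$ with $1+\Lambda T_k$ invertible, put
$$
\Psi_k(X)=\langle e+\varphi,\,T_k(1+\Lambda T_k)^{-1}(e+\varphi)\rangle .
$$
Since $(1+\Lambda T_k)(1+GV_k)=1+(G+\Lambda)V_k$, this is what $\langle e,T_ke\rangle$ becomes when $(e,R)$ is replaced by $(e,R)+X$. For symmetric $\Lambda$, the terms of degree two and three in the Taylor series of $\Psi_k$ at $0$ are
\begin{equation}\label{taylor}
\langle\hat\varphi,T_k\hat\varphi\rangle\quad\text{and}\quad-\langle\hat\varphi,T_k\Lambda T_k\hat\varphi\rangle,\qquad\text{where }\hat\varphi=\varphi-\Lambda T_ke .
\end{equation}
Put $\Psi=\Psi_1-\Psi_2$.

\begin{Lemma}\label{L3}
Assume {\rm(I)} or {\rm(II)}, and $E_1=E_2$ on $]T_0,\infty[$. If $j_1$ is large, $j_2\ge C_0j_1$ and $j_3\ge C_0j_2$, then
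$$
D^2\Psi(0)[X_{j_1},X_{j_2}]=0,\qquad D^3\Psi(0)[X_{j_1},X_{j_2},X_{j_3}]=0 .
$$
\end{Lemma}

\Proof The operator $\Phi$ on $\mathcal H$ is entire in $\tau$. The difference $\Phi(\tau)-\Phi(\tau_0)$ has a weakly singular kernel, so it is compact. The operator $G(\tau_0)(V_k(\tau)-V_k(\tau_0))$ is compact too, because the difference acts only on the scalar component.

Hence, along the continuations of Proposition \ref{P1}, $1+(\Phi+R)V_k$ is a holomorphic compact perturbation of a fixed invertible operator. By the analytic Fredholm theorem $\langle e,T_ke\rangle$ continues meromorphically. The identity
$$
-\alpha_+M(\tau)^2\big(\langle e,T_1e\rangle-\langle e,T_2e\rangle\big)=(I_1-I_2)(\tau)
$$
persists, and its right-hand side is entire.

Let $z_1,z_2,z_3$ be integers. Run through $\mathcal C_{j_3}$ $z_3$ times, then through $\mathcal C_{j_2}$ $z_2$ times, and then through $\mathcal C_{j_1}$ $z_1$ times. Since $\Omega_{j_1}\subset\Omega_{j_2}\subset\Omega_{j_3}$, each added term returns to itself along all later loops. We arrive at $(e,R)+X(z)$, where
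$$X(z)=(\varphi(z),\Lambda(z))=\sum_{l=1}^3z_l\varpi_{j_l}X_{j_l}.$$
Thus $\Psi(X(z))=\Psi(0)$ for all $z\in\mathbf Z^3$ with
$$\Delta(z):=\det(1+\Lambda(z)T_1)\det(1+\Lambda(z)T_2)\ne0 .$$

For a trace class operator $A$ with singular values $\mu_n(A)$, both $|\det(1+A)|$ and $\|\det(1+A)(1+A)^{-1}\|$ are at most $\prod_n(1+\mu_n(A))$. Moreover $\mu_{2n-1}(A+A')\le\mu_n(A)+\mu_n(A')$. See \cite{S} for these facts. Since $\prod_n(1+|z|\mu_n)\le C_\epsilon e^{\epsilon|z|}$ for every $\epsilon>0$ when $\sum\mu_n<\infty$, the entire function
$$\Delta(z)^2\big(\Psi(X(z))-\Psi(0)\big)$$
has exponential type zero in each variable. It vanishes on $\mathbf Z^3$. By Jensen's formula, applied in one variable at a time, it vanishes identically. So $\Psi(X(z))$ is constant near $z=0$, and we differentiate at $0$. \QED

To pass from the leaky modes to all $\beta$ we use a classical uniqueness theorem.

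\begin{Lemma}\label{L4}
Let $F$ be holomorphic and of exponential type in $\im b\ge R_0$. Suppose $|F(b)|\le Ce^{d'|\re b|}$ on $\im b=R_0$, where $d'<d$. If $F$ vanishes at distinct points $b_j=i\omega_j+O(\log j)$ for all large $j$, then $F\equiv0$.
\end{Lemma}

\Proof We may assume $R_0=0$. If $F\not\equiv0$, Carleman's formula \cite{Ti} gives, as $t\to\infty$,
$$
\sum_{1<|b_j|<t}\Big(\frac1{|b_j|^2}-\frac1{t^2}\Big)\im b_j\le\frac1{2\pi}\int_1^t\Big(\frac1{x^2}-\frac1{t^2}\Big)\log|F(x)F(-x)|\,dx+O(1).
$$
The left-hand side is $(d/\pi)\log t+O(1)$. The right-hand side is at most $(d'/\pi)\log t+O(1)$. This is a contradiction. \QED

\begin{Lemma}\label{L5}
Assume {\rm(I)}. If a bounded linear functional $\mathcal F$ on $\mathcal X$ annihilates $X_j$ for all large $j$, then it annihilates $(U_\beta,0)$ and $(0,\Lambda_\beta)$ for all $\beta\in\C$.
\end{Lemma}

\Proof Put $F_1(\beta)=\mathcal F(U_\beta,0)$ and $F_2(\beta)=\mathcal F(0,\Lambda_\beta)$. These are entire functions of exponential type. Regard $\beta_\pm,r_\pm,\kappa$ as functions of $b$ in a half-plane $\im b\ge R_0$ through (\ref{spm}), with $R_0$ large. There $\beta_\pm=b+O(1/|b|)$, and $|r_\pm|$ is bounded above and below by powers of $|b|$. For an integer $n$ put
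$$
F(b)=\tilde\kappa(b)F_1(\beta_-)+F_2(\beta_-),\qquad\tilde\kappa=\kappa\,(r_+r_-e^{-2db})^n .
$$
Since $W=0$ at $b_j$, we have $F(b_j)=\mathcal F(X_j)=0$. The points $b_j$ are distinct by Lemma \ref{L2}(1).

Let $[y_-,y_+]$ be the smallest interval containing the $x_3$-coordinates of $K$. On the line $\im b=R_0$ the imaginary part of $\rho$ is bounded. So, up to powers of $|b|$, the two terms of $F$ are bounded there by $\max_{s\in\mathcal I_1}e^{s\re b}$ and $\max_{s\in\mathcal I_2}e^{s\re b}$, where
$$
\mathcal I_1=[y_-,y_+]+(1-2n)d-\ell,\qquad\mathcal I_2=[2y_-,2y_+].
$$
Choose $n$ so that the midpoints of these intervals differ by at most $d$. Their convex hull then has length at most $\max(2H,\,d+3H/2)<2d$. If $s_0$ is its midpoint, Lemma \ref{L4} applies to $e^{-s_0b}F(b)$. Hence $F\equiv0$.

Suppose $F_1\not\equiv0$. Then $\tilde\kappa=-F_2/F_1$ is a single-valued meromorphic function of $\beta=\beta_-$. On the other hand
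$$\tilde\kappa=\varrho\exp\big((1-2n)db-\ell\beta_+\big),$$
where $\varrho$ is a nonzero algebraic function of $\beta$, and
$$
b^2=\beta^2+(c_*^{-2}-c_-^{-2})\tau_0^2,\qquad\beta_+^2=\beta^2+(c_+^{-2}-c_-^{-2})\tau_0^2 .
$$
By (\ref{jump}), $b$ has a branch point that is not a branch point of $\beta_+$. Continuation around it replaces $b$ by $-b$ and leaves $\beta_+$ unchanged. It follows that $\exp(2(1-2n)db)$ is an algebraic function of $\beta$. This is impossible because $1-2n\ne0$. So $F_1\equiv0$, and then $F_2\equiv0$. \QED

\noindent Proof of Theorem \ref{T3}: Apply Lemma \ref{L5} to the last argument of each multilinear form in Lemma \ref{L3}, then to the preceding argument, and so on. We find that $D^2\Psi(0)$ and $D^3\Psi(0)$ vanish whenever every argument has the form $(U_\beta,0)$ or $(0,\Lambda_\beta)$. By (\ref{taylor}),
\begin{align*}
D^2\Psi_k(0)[(U_\beta,0),(U_{\beta'},0)]&=2\langle U_\beta,T_kU_{\beta'}\rangle,\\
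D^3\Psi_k(0)[(U_\beta,0),(0,\Lambda_{\beta'}),(U_{\beta''},0)]&=-2\langle U_\beta,T_k\Lambda_{\beta'}T_kU_{\beta''}\rangle .
\end{align*}
This gives (\ref{key1}) and (\ref{key2}) at the arbitrary point $\tau_0>0$. \QED

\section{Proof of Theorem \ref{T1}}

Take $p'=0$, write $y'=(r\cos\theta,r\sin\theta)$, and fix $\tau>0$. Enlarging $K$, we may assume that it is invariant under rotations about the axis. For $\rho>0$ and $\beta=(\rho^2+\tau^2/c_-^2)^{1/2}$ put
$$U_{\beta,m}(y)=e^{\beta y_3}J_m(\rho r)e^{im\theta},\qquad m\in\mathbf Z .$$
We first record a consequence of (\ref{key2}).

\begin{Lemma}\label{L6}
Under the assumptions of Theorem \ref{T3}, let the first medium be rotationally symmetric. Then $\langle T_2U_\beta,U_{\beta',m}\rangle=0$ for all $\beta,\beta'>\tau/c_-$ and $m\ne0$.
\end{Lemma}

\Proof The addition theorem for $J_0$ gives $\Lambda_{\beta'}(x,y)=\sum_mU_{\beta',m}(x)\overline{U_{\beta',m}(y)}$. Since $T_k$ is real and symmetric, (\ref{key2}) shows that $\sum_m|\langle T_kU_\beta,U_{\beta',m}\rangle|^2$ is independent of $k$. The terms with $m=0$ agree by (\ref{key1}). The other terms vanish for $k=1$ by symmetry. Hence they vanish for $k=2$. \QED

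Put $\Phi_x(y)=\Phi(y-x)$, and let $\Phi_x^\circ$ be its mean over rotations. Thus $\Phi^\circ_x$ is the field of a ring source through $x$. If $x$ lies above $K$, with azimuth $\theta_x$, the Fourier transform in $y'$ gives on $K$
\begin{equation}\label{ring}
\Phi_x=\frac1{4\pi\gamma_-}\sum_{m\in\mathbf Z}e^{-im\theta_x}\int_0^\infty J_m(\rho|x'|)e^{-\beta x_3}U_{\beta,m}\frac{\rho\,d\rho}{\beta},
\end{equation}
and $\Phi^\circ_x$ is the term with $m=0$.

Let $\mathcal O=\Ext(S(D_1)\cup S(D_2))$. By (\ref{key1}) and (\ref{ring}),
\begin{equation}\label{rr}
\langle T_1\Phi_x^\circ,\Phi_{\tilde x}^\circ\rangle=\langle T_2\Phi_x^\circ,\Phi_{\tilde x}^\circ\rangle
\end{equation}
for $x,\tilde x$ above $K$. Both sides are real analytic on the connected set $\mathcal O\times\mathcal O$, so (\ref{rr}) holds there. Differentiate and put $\tilde x=x$. Lemma \ref{L1}(2) shows that the two obstacles have the same type, and that
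\begin{equation}\label{comp}
\|\nabla\partial_x^\nu\Phi_x^\circ\|_{L^2(D_1)}\le C\|\nabla\partial_x^\nu\Phi_x^\circ\|_{L^2(D_2)}\qquad(x\in\mathcal O)
\end{equation}
for all multi-indices $\nu$. Here $C$ is independent of $x$ and $\nu$, and $\nabla$ acts on $y$.

\begin{Lemma}\label{L7}
Let $q\in\overline{D_1}\cap\partial\mathcal O$. There are no constants $C,A$ such that
\begin{equation}\label{an}
\|\nabla\partial_x^\nu\Phi_x^\circ\|_{L^2(D_1)}\le CA^{|\nu|}\nu!
\end{equation}
for all $\nu$ and all $x\in\mathcal O$ near $q$.
\end{Lemma}

\Proof Suppose (\ref{an}) holds. Choose $x_0\in\mathcal O$ and a point $y\in D_1$ off the axis, both so close to $q$ that (\ref{an}) holds at $x_0$ and $|x_0-y|<1/A$. The function $F(x)=\partial_{y_3}\Phi_x^\circ(y)$ is real analytic outside the horizontal circle $S(\{y\})$.

Each $\partial_{y_3}\partial_x^\nu\Phi_{x_0}^\circ$ solves $(\Delta-\tau^2/c_-^2)\varphi=0$ in $D_1$. So (\ref{an}) and interior estimates give $|\partial^\nu F(x_0)|\le C_yA^{|\nu|}\nu!$. The Taylor series of $F$ at $x_0$ therefore converges in the ball $|x-x_0|<1/A$. This ball remains connected when the circle is removed, so the series equals $F$ there. In particular $F$ is bounded near $y$.

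However, for $x=y+(0,0,t)$ with small $t>0$, all points of the ring contribute to $F(x)$ with the same sign. Hence
$$F(x)\ge c\int_{-t}^t\frac{t\,d\theta}{(t^2+\theta^2)^{3/2}}\ge\frac{c'}{t}$$
with $c,c'>0$. This is a contradiction. \QED

\noindent Proof of (1): Suppose $q\in\partial\mathcal O\setminus S(D_2)$. Then $q\in S(D_1)$, and after a rotation of $q$ we may assume $q\in\overline{D_1}$. For $x$ near $q$ the ring through $x$ stays away from $\overline{D_2}$. By analyticity of $\Phi$, the right-hand side of (\ref{comp}) is at most $CA^{|\nu|}\nu!$. This contradicts Lemma \ref{L7}.

Thus $\partial\mathcal O\subset S(D_2)$. So $\mathcal O$ is open and closed in $\Ext S(D_2)$, and the two sets are equal. Exchanging the indices gives $\mathcal O=\Ext S(D_1)$. \QED

\noindent Proof of (2): Now $S(D_1)=\overline{D_1}$, so $\mathcal O=\Ext D_1$ by (1). Lemma \ref{L6}, (\ref{ring}) and analytic continuation give
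$$\langle T_2\Phi_x^\circ,\Phi_{\tilde x}^\circ\rangle=\langle T_2\Phi_x^\circ,\Phi_{\tilde x}\rangle\qquad(x,\tilde x\in\mathcal O).$$
Differentiate, put $\tilde x=x$ and use both inequalities of Lemma \ref{L1}(2). We obtain
$$\|\nabla\partial_x^\nu\Phi_x^\circ\|_{L^2(D_2)}\le C\|\nabla\partial_x^\nu\Phi_x\|_{L^2(D_2)} .$$
If some $q\in\partial\mathcal O\subset\overline{D_1}$ were outside $\overline{D_2}$, this inequality and (\ref{comp}) would give (\ref{an}) near $q$. So $\partial\mathcal O\subset\overline{D_2}$. Since $\mathcal O$ does not meet $\overline{D_2}$, we conclude that $\mathcal O=\Ext D_2$. \QED

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

We keep the cylindrical coordinates of Section 4.

\begin{Lemma}\label{L8}
Let $a$ be bounded with compact support and let $m\ge0$ be an integer. If
\begin{equation}\label{mom}
\int a(y)e^{(s+t)y_3}J_0(sr)J_m(tr)e^{im\theta}dy=0\qquad\text{for all }s,t>0,
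\end{equation}
then $\hat a(r,y_3):=\int_0^{2\pi}a\,e^{im\theta}d\theta$ vanishes a.e.
\end{Lemma}

\Proof By analyticity (\ref{mom}) holds for all complex $s,t$. Suppose $\hat a\ne0$. Let $n$ be the least integer for which $F(r)=\int\hat a\,y_3^n\,dy_3$ is not zero. Put $s=\mu-t$ and take the coefficient of $\mu^n$. This gives
$$\int_0^\infty F(r)J_0(tr)J_m(tr)\,r\,dr=0 .$$
The series of $J_0$ and $J_m$ alternate in sign, so all Taylor coefficients of $J_0J_m$ of orders $m,m+2,m+4,\dots$ are nonzero. Hence $\int F(r)r^{m+1+2l}dr=0$ for all $l\ge0$. By the Weierstrass theorem $F=0$, a contradiction. \QED

\noindent Proof of Theorem \ref{T2}: Since $h_k=0$, only the scalar component of $\mathcal H$ is involved, and $T_k=\tau^2a_k(1+\tau^2Ga_k)^{-1}$ on $L^2(K)$. By the energy estimate and the Sobolev inequality, $G$ is bounded from $L^{6/5}(\R^3)$ to $L^6(\R^3)$ uniformly in $\tau>0$. Hence
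\begin{equation}\label{born}
\tau^{-2}T_k\longrightarrow a_k\quad\text{in operator norm as }\tau\to+0 .
\end{equation}
Also $e=v/(\alpha_+M)$ remains bounded in $L^2(K)$.

Assume (I). Fix $s,t>0$ and take $\beta^2=s^2+\tau^2/c_-^2$ and $\beta'^2=t^2+\tau^2/c_-^2$. Divide (\ref{key1}) by $\tau^2$ and let $\tau\to+0$. We get (\ref{mom}) for $a=a_1-a_2$ and $m=0$, so $a_1^\circ=a_2^\circ$. If the first medium is rotationally symmetric, Lemma \ref{L6} gives in the same way (\ref{mom}) for $a=a_2$ and all $m\ge1$. Since $a_2$ is real, $a_2=a_2^\circ=a_1$.

Assume (II). The admissible indices in Lemma \ref{L3} are now independent of $\tau=\tau_0\in\,]0,1]$. By (\ref{taylor}), for large $j$ and $j'\ge C_0j$ the quantity
$$
\big\langle\kappa_jU^{(j)}-\Lambda^{(j)}T_ke,\ T_k\big(\kappa_{j'}U^{(j')}-\Lambda^{(j')}T_ke\big)\big\rangle
$$
is independent of $k$. As $\tau\to+0$, $b_j$ tends to $\sigma_j=i\omega_j+L(0)/2d$, and $\kappa_j$ has a finite nonzero limit. Moreover $U^{(j)}$ tends to $Y_{\sigma_j}/(1+r_0)$, where
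$$
Y_s(y)=(e^{sy_3}+r_0e^{-sy_3})J_0(sr),\qquad r_0=\frac{\gamma_*-\gamma_-}{\gamma_*+\gamma_-} .
$$
The terms $\Lambda^{(j)}T_ke$ are $O(\tau^2)$. So (\ref{born}) shows that the entire function
$$F(s,t)=\int(a_1-a_2)Y_sY_t\,dy$$
vanishes at $(\sigma_j,\sigma_{j'})$. Since $0<y_3\le d'<d$ on $K$, Lemma \ref{L4} applies first in $t$ and then in $s$. Hence $F\equiv0$. Finally,
$$Y_s-r_0Y_{-s}=(1-r_0^2)e^{sy_3}J_0(sr),\qquad r_0^2<1 .$$
So (\ref{mom}) holds for $a_1-a_2$ with $m=0$, and $a_1^\circ=a_2^\circ$. \QED

\noindent Proof of Corollary \ref{C1}: (1) Fix $n\ge0$ and put
$$F(y')=\int(a_1-a_2)y_3^n\,dy_3,\qquad Q_l(x')=\int F(y')|x'-y'|^{2l}dy' .$$
By Theorem \ref{T2} the polynomials $Q_l$ vanish on $P$. They satisfy $\Delta Q_l=4l^2Q_{l-1}$, and $Q_0$ is constant. So if some $Q_l$ is nonzero, the first such one is a harmonic polynomial vanishing on $P$. If all $Q_l$ are zero, the convolution of $F$ with a Gaussian is zero, and $F=0$. As $n$ is arbitrary, this proves the first assertion.

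If $P$ is an infinite subset of a line, apply the same argument to the even part of $F$. The first nonzero $Q_l$ would be harmonic, even about the line and zero on it. It would have zero Cauchy data on the line, which is impossible.

(2) If $x$ lies on the axis, then $\Phi_x^\circ=\Phi_x$. So (\ref{rr}) gives $\langle(T_1-T_2)\Phi_x,\Phi_x\rangle=0$ for all $x$ above $K$ with $x'\in P$. By analyticity this holds in $\mathcal O'=\Ext(D_1\cup D_2)$. Lemma \ref{L1}(2) gives
$$\|\nabla\Phi_x\|_{L^2(D_1)}\le C\|\nabla\Phi_x\|_{L^2(D_2)}\qquad(x\in\mathcal O').$$
Suppose $q\in\partial\mathcal O'\setminus\overline{D_2}$. Then $q\in\partial D_1$, and $D_1$ contains a cone with vertex $q$. As $x\to q$, the left-hand side tends to infinity by Fatou's lemma, while the right-hand side stays bounded. Hence $\partial\mathcal O'\subset\overline{D_2}$ and $\mathcal O'=\Ext D_2$. By symmetry $\mathcal O'=\Ext D_1$. \QED

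\appendix
\section{Appendix. Proof of Lemma \ref{L1}}

(1) Put $\mathcal P_0=\tau^2\alpha_0-\nabla\cdot\gamma_0\nabla$ and
$$\mathcal P=\mathcal P_0+\mathcal D^tV\mathcal D=\tau^2\alpha-\nabla\cdot\gamma\nabla .$$
For $\re\tau>0$ their forms, multiplied by $\overline\tau$, are coercive. So both operators are isomorphisms from $H^1(\R^3)$ to $H^{-1}(\R^3)$. The resolvent identity gives
\begin{equation}\label{A1}
(1+GV)^{-1}=1-\mathcal D\mathcal P^{-1}\mathcal D^tV,\qquad T=V-V\mathcal D\mathcal P^{-1}\mathcal D^tV .
\end{equation}
Thus $T$ is bounded and symmetric. From $\mathcal Pw=\mathcal P_0v=\alpha_+f$ we get $w-v=-\mathcal P_0^{-1}\mathcal D^tT\mathcal Dv$. Therefore $I=-\alpha_+^{-1}\langle v,Tv\rangle$.

For $y$ near $K$, the function $G(y,\cdot)$ solves $(\Delta-\tau^2/c_+^2)\varphi=0$ near $\overline B$. Since $f$ is radial, the mean value theorem gives $v=\alpha_+Me$ near $K$, where
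$$
M(\tau)=\int_Bf(x)\frac{\sinh(\tau|x-p|/c_+)}{\tau|x-p|/c_+}\,dx .
$$
This proves (\ref{ind}).

(2) The first inequality follows from (\ref{A1}), because $V=\operatorname{diag}(h,0)$ is supported in $D$. For real $\varphi$, (\ref{A1}) also gives
$$
\langle T\varphi,\varphi\rangle=\min_{\chi\in H^1(\R^3)}\Big\{\int_Dh\nabla(\varphi+\chi)\cdot\nabla(\varphi+\chi)\,dx+\int_{\R^3}\big(\gamma_0|\nabla\chi|^2+\tau^2\alpha_0\chi^2\big)dx\Big\}.
$$
Indeed, the quadratic part in $\chi$ is the form of $\mathcal P$, and the minimum is attained at $\chi=-\mathcal P^{-1}\mathcal D^tV\mathcal D\varphi$. For an upper bound take $\chi=0$. For a lower bound drop the integral outside $D$ and the term with $\chi^2$, and minimize pointwise in $\nabla\chi$. This gives
$$
\int_D\gamma_-h(\gamma_-I_3+h)^{-1}\nabla\varphi\cdot\nabla\varphi\,dx\le\langle T\varphi,\varphi\rangle\le\int_Dh\nabla\varphi\cdot\nabla\varphi\,dx .
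$$
Use the upper bound under (A1) and the lower bound under (A2). \QED

\end{document}
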